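\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbf C}
\newcommand{\pp}{\mathbf P^1}
\newcommand{\la}{\lambda}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: {\it #2}\par\smallskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{defiprop}[theo]{Definition-Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Holomorphic motions and laminations in bifurcation loci of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bassanelli and Berteloot showed that the bifurcation locus of quadratic rational maps is a lamination wherever an attracting cycle exists. We extend their holomorphic motion, and their formula for the bifurcation current, to every degree $d$ and any number $p$ of attracting cycles. The leaves are graphs over the whole polydisc of multipliers and decompose the power $k=2d-2-p$ of the bifurcation current. They form a lamination only when $k=1$. More generally, for $2\le k\le 2d-3$, the $k$-th power is uniformly laminar near no point of its support lying outside the support of the next power. We also obtain new regions where the bifurcation locus itself is a lamination.
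\end{abstract}

\noindent Math Subject Class: 37F45; 37F10

\section{Introduction}

In a parameter space of dimension greater than one, a rational map may bifurcate and still belong to a non-trivial stable family. The bifurcation current $T=dd^cL$, where $L$ is the Lyapunov function, and its powers $T^k$ measure this phenomenon. On $\Supp T^k\setminus\Supp T^{k+1}$ exactly $k$ critical points bifurcate independently, and one expects this set to consist of stable manifolds of codimension $k$ (see \cite{Du3}).

The model for such a description is the main theorem of Bassanelli and Berteloot \cite[Theorem 6.4]{BB2}. It concerns the region $U_n$ of the quadratic moduli space $\M_2$ where an attracting $n$-cycle exists. There, the bifurcation locus is swept out by a continuous holomorphic motion of the bifurcation locus of the curve $Per_n(0)$. Moreover, $T$ is the integral of the discs of this motion against the bifurcation measure of $Per_n(0)$. We determine what becomes of this statement in the moduli space $\M_d$ of any degree.

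Consider the space of maps of degree $d$ with $p$ marked attracting cycles, of arbitrary periods, and put $k=2d-2-p$. For $t\in\Delta^p$, let $\mu_t$ be the bifurcation measure of the slice on which the multipliers equal $t$. We construct mutually disjoint holomorphic polydiscs $\sigma_\la$, parametrized by the multipliers, such that
$$T^k=\int[\sigma_\la(\Delta^p)]\,d\mu_0(\la)\qquad\text{and}\qquad\mu_t=\sigma(\cdot,t)_*\mu_0$$
(theorem \ref{main}). The motion is continuous almost everywhere. It is continuous on the whole support of $\mu_0$ when $k=1$, and on no open part of it when $k\ge2$. The case $d=2$, $p=1$ is the theorem of \cite{BB2}.

We then enlarge the domain. Leaves of uniform size exist as soon as $2d-2-k$ critical points are attracted, whatever the number of attracting cycles. In particular, in every degree, the bifurcation locus is a lamination wherever at most one critical point lies outside the attracting basins (theorem \ref{attracted}). In degree two, the lamination also extends across parabolic-attracting parameters, which belong to none of the regions $U_n$ (theorem \ref{virtual}).

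The strongest generalization one could hope for is that $T^k$ be locally uniformly laminar outside $\Supp T^{k+1}$. We show that, for $2\le k\le 2d-3$, this fails at \emph{every} point of $\Supp T^k\setminus\Supp T^{k+1}$. The same holds in any algebraic family with more than $k$ moduli, for instance for polynomials (theorem \ref{nowhere}). Only the case $k=1$ therefore remains. We do not settle it at the parameters outside $\Supp T^2$ which are not covered by the theorems above.

Let us situate these results. For cubic polynomials, Dujardin \cite{Du1} proved uniform laminarity where a critical point escapes or is attracted. Where a critical point is only known to be passive, he proved laminarity in a weaker sense, which gives no lower bound on the size of the leaves. Like \cite{BB2}, his work deals with a parameter space of dimension two. Our motion comes from the Douady-Hubbard surgery on multipliers (see \cite{CG}), and the idea of deducing continuity from rigidity is that of \cite{DH}. The rigidity of almost every parameter is obtained from a lemma of Sibony \cite{Sib}; compare \cite{Du1}. Our negative result uses parabolic implosion with two critical points. This is the mechanism behind the discontinuity of straightening maps, found by Douady and Hubbard \cite{DH} and established in general by Inou \cite{In}, who also turns continuity into a condition on repelling multipliers.

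Section \ref{frame} gathers the tools. The motion is built in section \ref{motion} and applied to $T^k$ in section \ref{structure}. Section \ref{further} treats the larger regions, and section \ref{higher} the failure of lamination.

\section{The framework}\label{frame}

\subsection{Bifurcation currents}

Let $(f_\la)_{\la\in\Lambda}$ be a holomorphic family of rational maps of degree $d\ge2$. We write $J_f$ for the Julia set of $f$ and $\Delta$ for the unit disc. The Lyapunov exponent $L(\la)$ of the measure of maximal entropy is continuous and p.s.h. Thus $T^k=(dd^cL)^k$ is well defined and gives no mass to proper analytic subsets \cite{BB1}.

The family is stable if and only if $T=0$ \cite{DeM}, and if and only if the periods of attracting cycles are locally bounded. In a stable family the Julia sets move holomorphically, cycles keep their nature, neutral multipliers are constant, and a critical point which falls on a repelling cycle does so persistently (\cite{MSS}, \cite[Chapter 4]{Mc2}). We shall also use the following results.

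\begin{itemize}
\item[(A)] \cite[Theorem 3.5]{BB2} If $Per_m(0)$ is the divisor of parameters with a superattracting cycle of period $m$, then $d^{-m}[Per_m(0)]\to T$.
\item[(B)] \cite{BE,Ga,Du2} Assume that the critical points are marked. If $k$ of them fall on repelling cycles at $\la$, and these $k$ relations define a set of codimension $k$ near $\la$, then $\la\in\Supp T^k$. The parameters where $k$ such relations hold transversely are dense in $\Supp T^k$.
\item[(C)] \cite{Mc1} A stable algebraic family over an irreducible quasi-projective variety consists either of conjugate maps or of flexible Latt\`es maps. In particular, there are only countably many classes of hyperbolic postcritically finite maps.
\item[(D)] \cite{Mc3} Near any bifurcation of a one-parameter family, suitable iterates, after rescaling the variable and the parameter, converge locally uniformly to a family $z^D+\xi$ with $D\ge2$.
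\end{itemize}

\begin{defi}
The current $T^k$ is \underline{uniformly laminar} near a point if, on a neighbourhood of it and in suitable coordinates $\Delta^e\times\Delta^k$, it equals $\int[\Gamma]\,d\nu(\Gamma)$, where $\nu$ is a finite measure on a compact family of mutually disjoint holomorphic graphs over $\Delta^e$.
\end{defi}

\subsection{Three lemmas}

\begin{lem}\label{cone}
For any $m_0$, the current $T^k$ is a limit of finite sums $\sum a_Z[Z]$, where $a_Z>0$ and each $Z$ is an irreducible analytic set of codimension $k$ contained in some $Per_{m_1}(0)\cap\dots\cap Per_{m_k}(0)$ with $m_0<m_1<\dots<m_k$.
\end{lem}

\begin{proof}
Let $\mathcal C_j$ be the closed convex cone generated by the currents $[Z]\wedge T^{k-j}$, where $Z$ is as in the statement with $j$ in place of $k$. Then $T^k\in\mathcal C_0$. Let $j<k$ and let $\pi$ be a desingularization of such a $Z$. We apply (A) to the pulled back family. Since $L$ is continuous, we may take the wedge product with $T^{k-j-1}$:
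$$[Z]\wedge T^{k-j}=\lim_m d^{-m}\,\pi_*[Per_m(0)]\wedge T^{k-j-1}.$$
Hence $\mathcal C_j\subset\mathcal C_{j+1}$, and $T^k\in\mathcal C_k$.
\end{proof}

In particular, $T^k$ vanishes near any map having more than $2d-2-k$ critical points in attracting basins. Critical points are always counted with multiplicity.

The next lemma is due to Sibony \cite[Appendix]{Sib}. We recall its short proof.

\begin{lem}\label{sibony}
Let $u$ be continuous and p.s.h.\ on an open subset of $\CC^k$. The union of the non-constant holomorphic discs on which $u$ is harmonic is negligible for $(dd^cu)^k$.
\end{lem}

\begin{proof}
For a relatively compact ball $B$, let $u_B\ge u$ be the continuous p.s.h.\ solution of $(dd^cu_B)^k=0$ which equals $u$ on $\partial B$. Demailly's inequality for $\max(u,u_B)$ shows that $(dd^cu)^k$ gives no mass to $B\cap\{u=u_B\}$.

Let $\gamma$ be one of the discs and $x=\gamma(0)$. After shrinking $\gamma$, we find a ball $B\ni x$, in a fixed countable basis, whose closure avoids the boundary of the disc. On $\gamma^{-1}(B)$ the function $(u_B-u)\circ\gamma$ is subharmonic with zero boundary values. Thus $u_B(x)=u(x)$.
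\end{proof}

\begin{lem}\label{degree}
Let $f_j\to f$ in $Rat_d$, and let $\phi_j$ be homeomorphisms of $\pp$ converging uniformly to a homeomorphism $\phi$. If $g_j\in Rat_d$ and $g_j\phi_j=\phi_jf_j$ on $J_{f_j}$, then a subsequence of $(g_j)$ converges in $Rat_d$ to a map $g$ such that $g\phi=\phi f$ on $J_f$.
\end{lem}

\begin{proof}
A subsequence converges, locally uniformly outside a finite set, to a rational map $g$ of degree at most $d$. Every point of $J_f$ is a limit of points of $J_{f_j}$. So $g\phi=\phi f$ on $J_f$ minus a finite set, hence on $J_f$. A generic point of $\phi(J_f)$ then has $d$ preimages. Thus $\deg g=d$ and the convergence is uniform.
\end{proof}

\section{Holomorphic motion of the multiplier slices}\label{motion}

We fix $1\le p\le2d-3$ and periods $n_1,\dots,n_p$, not necessarily distinct. Let $\widetilde\U$ be the manifold of all $(f,z_1,\dots,z_p)$, where $f\in Rat_d$ and the $z_i$ belong to distinct attracting cycles of periods $n_i$. Let $\U$ be its quotient by conjugation. The multipliers define a holomorphic map $w:\U\to\Delta^p$. We write $f$ both for a marked map and for its class. The union of the $p$ marked basins is denoted by $\B_f$, and that of the immediate basins by $\Omega_f$.

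Let $\K\subset\U$ be the set of maps such that each marked basin contains exactly one critical point, and let $\K_t=\K\cap w^{-1}(t)$. The set $\K$ is closed, since every basin contains a critical point and attraction is an open condition.

\subsection{Charts and equivalences}

For $t\in\Delta$, let $D_t$ be the basin of $0$ for $Q_t(z)=tz+z^2$. It is a Jordan domain, and $Q_t$ is conjugate to $z^2$ on its boundary. The only orientation preserving homeomorphism of the circle commuting with $z^2$ is the identity. Therefore:
\begin{itemize}
\item[$(*)$] a quasiconformal self-homeomorphism of $D_t$ which commutes with $Q_t$ near $\partial D_t$ is the identity on $\partial D_t$, and thus moves points by a bounded hyperbolic distance.
\end{itemize}

Let $f\in\K_t$ and let $W_i$ be the component of the $i$-th basin containing the critical point. It is periodic and simply connected, and its return map has degree two. So there is a conformal conjugacy $\chi_{W_i}:W_i\to D_{t_i}$ between $f^{n_i}$ and $Q_{t_i}$. Any other component $W$ of this basin is mapped conformally onto $W_i$ by a first iterate $f^l$, and we set $\chi_W=\chi_{W_i}f^l$. In these charts, $f$ reads as $Q_{t_i}$ on $W_i$ and as the identity on the other components.

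By $(*)$, a marked map in $\K$ has no non-trivial automorphism. Hence $\U$ is a manifold near $\K$, and locally parametrizes a holomorphic family there.

\begin{defi}
For $f,g\in\K$ we write $f\sim g$ if there are a quasiconformal homeomorphism $\phi$ of $\pp$ and a compact set $C\subset\Omega_f$ such that:
\begin{itemize}
\item[1)] $\phi$ respects the marked points and $\phi(C)\subset\Omega_g$;
\item[2)] $\phi f=g\phi$ outside $C$ and on the marked cycles.
\end{itemize}
We write $f\approx g$ if, in addition, $\bar\partial\phi=0$ almost everywhere outside $\B_f$.
\end{defi}

Such a $\phi$ matches the repelling cycles of $f$ and $g$. It therefore maps $J_f$, $\Omega_f$, $\B_f$ onto $J_g$, $\Omega_g$, $\B_g$, and both relations are equivalence relations.

\begin{lem}\label{unique}
If $f\approx g$ and $w(f)=w(g)$, then $f=g$ in $\U$.
\end{lem}

\begin{proof}
The degree of a map on a Fatou component can be read near its boundary, so $\phi$ matches the critical components. Set $\tilde\phi=\chi_{\phi(W)}^{-1}\chi_W$ on each component $W$ of $\B_f$, and $\tilde\phi=\phi$ elsewhere. This bijection conjugates the marked maps.

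The self-map $\chi_{\phi(W)}\phi\chi_W^{-1}$ does not change when a non-periodic $W$ is replaced by $f(W)$. There are thus finitely many of these maps, and $(*)$ applies to each. So the hyperbolic distance between $\phi$ and $\tilde\phi$ is bounded on $\B_f$, and their spherical distance tends to zero near $J_f$. Hence $\tilde\phi$ is a homeomorphism. It agrees with a quasiconformal map on the compact set $\pp\setminus\B_f$ and is conformal elsewhere. By Rickman's lemma \cite[Lemma 2]{DH}, it is quasiconformal and $\bar\partial\tilde\phi=\bar\partial\phi=0$ almost everywhere on that set. It is therefore a M\"obius map.
\end{proof}

\subsection{Construction and compactness of the leaves}

\begin{defiprop}\label{leaves}
For $f\in\K$ and $t\in\Delta^p$ there is a unique $\sigma_f(t)\in\K_t$ such that $\sigma_f(t)\approx f$. The map $\sigma_f:\Delta^p\to\U$ is holomorphic and defines a stable family. We call it the \underline{leaf} of $f$. Two leaves are equal or disjoint.
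\end{defiprop}

\begin{proof}
Uniqueness and the last assertion follow from lemma \ref{unique}.

We first work in the model. Fix $a\in\Delta$ and a smooth Jordan domain $E\Subset D_a$ containing $0$ and the critical value, with $Q_a(\overline E)\subset E$. For $t$ in a small disc $V$ around $a$, a cutoff gives a diffeomorphism $h_t:Q_a^{-1}(\overline E)\to Q_t^{-1}(\overline E)$, holomorphic in $t$, which is the identity on $\overline E$ and satisfies $Q_th_t=Q_a$ on the boundary. Successive lifts extend it to a quasiconformal homeomorphism $h_t:D_a\to D_t$ which is a conjugacy outside a compact set.

Now let $t^0=w(f)$ and $t$ lie in a product of $p$ such discs. On the $i$-th basin, put $h=h_{t_i}h_{t^0_i}^{-1}$ and replace $f$ on $W_i$ by
$$\chi_{f(W_i)}^{-1}\,h^{-1}Q_{t_i}h\,\chi_{W_i}.$$
We get a quasiregular map $G_t$, equal to $f$ outside a compact subset of $\Omega_f$ and on the marked cycles. It preserves the complex structure which is given by the charts $h\chi_W$ on $\B_f$ and is standard elsewhere. This structure depends holomorphically on $t$. If $\phi_t$ is its normalized straightening, then $f_t=\phi_tG_t\phi_t^{-1}$ belongs to $\K_t$ and $f_t\approx f$.

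We have $f_t(\phi_t(x))=\phi_t(f(x))$ for $x\in J_f$, and a map of degree $d$ is determined holomorphically by its values at $2d+1$ points. Hence $t\mapsto f_t$ is holomorphic. It is stable because $\phi_t$ moves the Julia set. Since the discs $V$ do not depend on $f$, finitely many such steps reach any $t\in\Delta^p$.
\end{proof}

\begin{lem}\label{compact}
If $f_j\to f$ in $\K$, then a subsequence of $(\sigma_{f_j})$ converges locally uniformly to a holomorphic map $s:\Delta^p\to\K$, and $s(t)\sim f$ for every $t$.
\end{lem}

\begin{proof}
Let $t_j\to t$ in $\Delta^p$ and $g_j=\sigma_{f_j}(t_j)$. A bounded number of the above steps leads from $f_j$ to $g_j$. So the maps $\phi_j$ realizing $f_j\approx g_j$ are uniformly quasiconformal. Moreover, the exceptional sets $C_j$ and $\phi_j(C_j)$ lie within a bounded hyperbolic distance of the marked cycles. After normalizing and extracting, $\phi_j\to\phi$ and, by lemma \ref{degree}, $g_j\to g$ in $Rat_d$. The images under $\phi$ of the marked cycles of $f$ are cycles of $g$ with multipliers $t$. Thus $g\in\U$, and $g\in\K$ since $\K$ is closed.

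The Riemann maps of the components of $\Omega_{f_j}$, centered on the cycles, form a normal family. By Hurwitz' theorem their limits omit $J_f$. After extraction, the sets $C_j$ therefore accumulate on a compact subset $C$ of $\Omega_f$. Likewise $\phi(C)\subset\Omega_g$, so that $f\sim g$.

This shows that the $\sigma_{f_j}$ send each compact set into a fixed compact subset of $\U$. As $\U$ is open in an affine variety, finite over $\M_d$, Montel's theorem applies.
\end{proof}

\section{Laminar structure of the bifurcation currents}\label{structure}

We keep these notations and set $k=2d-2-p$. The map $w$ is a submersion near $\K$, since it has a section through each point of $\K$. By the remark following lemma \ref{cone}, the current $T^k$ is supported on $\K$ and $T^{k+1}=0$ on $\U$. The bifurcation measure $\mu_t=(dd^cL|_{w^{-1}(t)})^k$ is likewise supported on $\K_t$. Since $T^{2d-2}\neq0$ on $\M_d$ \cite{BB1}, the proof of lemma \ref{cone} also shows that, for each $p$, there are periods for which $\mu_0\ne0$.

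\begin{theo}\label{main}
The map $\sigma:\K_0\times\Delta^p\to\K$, $(\la,t)\mapsto\sigma_\la(t)$, is bijective, holomorphic in $t$, and satisfies $w(\sigma_\la(t))=t$. Moreover:
\begin{itemize}
\item[1)] for $\mu_0$-almost every $\la$, it is continuous at every point of $\{\la\}\times\Delta^p$;
\item[2)] $\sigma(\cdot,t)_*\mu_0=\mu_t$ for all $t\in\Delta^p$, and
$$T^k|_{\U}=\int[\sigma_\la(\Delta^p)]\,d\mu_0(\la);$$
\item[3)] $\Supp T^k$ is a union of stable holomorphic sections of $w$ over $\Delta^p$;
\item[4)] if $k=1$, then $\sigma$ is a homeomorphism from $\Supp\mu_0\times\Delta^p$ onto the bifurcation locus of $\U$, which is thus a lamination with transverse measure $\mu_0$;
\item[5)] if $k\ge2$, the restriction of $\sigma$ to $O\times\Delta^p$ is discontinuous for every non-empty relatively open subset $O$ of $\Supp\mu_0$.
\end{itemize}
\end{theo}

\begin{proof}
The first sentence restates proposition \ref{leaves}. Let $\mathcal S$ be the closure of the set of leaves for local uniform convergence. Its elements are sections of $w$, which are stable because $L$ is continuous. By lemma \ref{compact}, the map $(s,t)\mapsto s(t)$ is proper on $\mathcal S\times\Delta^p$, and $s(t)\sim s(0)$.

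\step{1}{There is a Radon measure $\nu$ on $\mathcal S$ such that $T^k=\int[s(\Delta^p)]\,d\nu(s)$.}

Let $Y=Per_{m_1}(0)\cap\dots\cap Per_{m_k}(0)$ with $\max n_i<m_1<\dots<m_k$. Its elements have $2d-2$ attracting cycles, so $Y\subset\K$. The relation $\approx$ preserves $Y$, and $Y\cap\K_0$ consists of hyperbolic postcritically finite maps. By (C), $Y$ is a countable union of leaves. Any irreducible analytic subset of $Y$ of dimension $p$ is thus a leaf.

Lemma \ref{cone} now gives $T^k=\lim\int[s(\Delta^p)]\,d\nu_j(s)$ for some atomic measures $\nu_j$. Testing against forms $\varphi\,w^*dV$, where $\varphi\ge0$ and $dV$ is the volume form of $\Delta^p$, shows that the $\nu_j$ have locally bounded mass. For any test form $\psi$, the function $s\mapsto\int s^*\psi$ is continuous, and compactly supported by properness. Any limit value $\nu$ of $(\nu_j)$ is therefore suitable. We also get $\Supp T^k=\bigcup_{s\in\Supp\nu}s(\Delta^p)$, which proves 3).

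\step{2}{The image of $\nu$ under $s\mapsto s(t)$ is $\mu_t$.}

The two measures disintegrate the same measure $T^k\wedge w^*dV$ along $w$, so they agree for almost every $t$. The first depends continuously on $t$ by properness, and the second because $L$ is continuous. They therefore agree for all $t$.

\step{3}{Rigid parameters.}

Call $f\in\K_0$ \emph{rigid} if it lies on no non-constant stable disc of $w^{-1}(0)$. We claim that, if $f$ is rigid and $f\sim g$, then $f\approx g$.

Let $\phi$ realize $f\sim g$. Let $\beta$ be the Beltrami coefficient of $\phi$ outside $\B_f$, extended by $0$ on $\B_f$. It is $f$-invariant. Straightening $\tau\beta$, for $|\tau|<1/\|\beta\|_\infty$, gives a stable disc $f_\tau=\phi^{\tau\beta}f(\phi^{\tau\beta})^{-1}$ in $\K_0$. This disc is constant. Since $\phi(\phi^\beta)^{-1}$ realizes $f_1\approx g$, the claim follows.

Consequently, if $f$ is rigid, $\sigma_f$ is the only element of $\mathcal S$ passing through $f$. By lemma \ref{compact}, $\sigma$ is then continuous along $\{f\}\times\Delta^p$. Lemma \ref{sibony} shows that $\mu_0$-almost every parameter is rigid. This gives 1) and, with the first two steps, 2).

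\step{4}{Continuity on the support.}

If $k=1$, the slice $w^{-1}(0)$ is a curve. A non-constant stable disc in it is an open set on which $\mu_0$ vanishes. So every point of $\Supp\mu_0$ is rigid, and $\sigma$ is a continuous proper bijection from $\Supp\mu_0\times\Delta^p$ onto $\Supp T$. This is 4).

If $\sigma$ were continuous on $O\times\Delta^p$, then 2) and lemma \ref{compact} would make $T^k$ uniformly laminar near the points of $O$. The same would hold in $\widetilde\U$, which is locally isomorphic to $Rat_d$. For $k\ge2$ this contradicts theorem \ref{nowhere}, whose proof is independent of the present section.
\end{proof}

\section{Further laminar regions}\label{further}

\subsection{Several critical points in the same basin}

\begin{theo}\label{attracted}
Let $1\le k\le2d-3$, and assume that at least $2d-2-k$ critical points of $f_0\in Rat_d$ lie in attracting basins. On a neighbourhood of $f_0$ one has $T^k=\int[\Gamma]\,d\nu(\Gamma)$, where $\nu$ is a finite measure on a compact family of stable submanifolds of codimension $k$, closed in that neighbourhood. If $k=1$, then $T$ is uniformly laminar near $f_0$.
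\end{theo}

\begin{proof}
We may assume that exactly $2d-2-k$ critical points are attracted, since otherwise $T^k=0$ near $f_0$. Choose a smoothly bounded open set $N$ containing them, relatively compact in the attracting basins, with $f_0(\overline N)\subset N$. We work in a small neighbourhood of $f_0$. There, let $Z=Per_{m_1}(0)\cap\dots\cap Per_{m_k}(0)$, where the $m_i$ are distinct and exceed the periods of the attracting cycles of $f_0$. We shall realize $Z$ locally as a holomorphic retract, with uniform bounds.

For $f,g$ near $f_0$, a fixed cutoff of $g^{-1}f$ gives a diffeomorphism $H$ such that $gH=f$ near $f^{-1}(\partial N)$. It is close to the identity, holomorphic in $g$, trivial on $\overline N$, and trivial everywhere if $g=f$. Set $G=gH$ on $f^{-1}(N)$ and $G=f$ elsewhere. An orbit of $G$ meets $f^{-1}(N)\setminus N$ at most once. Pulling back the standard structure of $N$ thus gives a bounded invariant Beltrami coefficient $\beta$, holomorphic in $g$, which we take to be zero on orbits missing $N$. Let $\phi$ straighten $\beta$ and fix three chosen points of $N$, and put $R_f(g)=\phi G\phi^{-1}$.

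As in proposition \ref{leaves}, $R_f$ is holomorphic. It is defined on a fixed neighbourhood of $f_0$ and takes its values in a fixed bounded chart. If $f\in Z$, every $R_f(g)$ has superattracting cycles of periods $m_1,\dots,m_k$, since the surgery does not touch them.

We claim that $R_f(g)=g$ when $f\in Z$ and $g\in Z$ is close enough to $f$. Let $\psi_0$ be a quasiconformal map close to the identity, equal to the identity on $\overline N$ and to the B\"ottcher conjugacy from $f$ to $g$ near these $k$ cycles. It matches the critical values of $G$ and $g$, so it lifts to a map $\psi_1$ close to the identity with $g\psi_1=\psi_0G$. The maps $\psi_0,\psi_1$ agree on $\overline N$ and near the cycles, and are isotopic relative to these sets. All further lifts $\psi_n$ therefore exist. They are uniformly quasiconformal and locally eventually constant on the basins of $G$. These basins have full measure, because $R_f(g)$ is hyperbolic. The limit of $\psi_n$ conjugates $G$ to $g$, has Beltrami coefficient $\beta$ and fixes $N$ pointwise. It equals $\phi$, which proves the claim.

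Hence $Z$ is smooth at $f$ and $dR_f$ is the identity on $T_fZ$. By Cauchy's estimates, $R_f$ maps a ball of fixed radius in $f+T_fZ$ onto a graph contained in $Z$, with uniformly bounded derivatives. If $B$ is a much smaller ball centered at $f_0$, the components of $Z\cap B$ are the traces of such graphs. Those which meet $\frac12B$ have volume bounded from below. Passing to the limit in lemma \ref{cone} gives the formula on $\frac12B$. The limit graphs are stable since $L$ is continuous.

If $k=1$, the smooth hypersurfaces $Per_m(0)$ are mutually disjoint near $f_0$ for large $m$, as only one critical point is available. By Hurwitz' theorem, two limit graphs which meet coincide locally. Those passing near $f_0$ are thus disjoint graphs over a common polydisc.
\end{proof}

\subsection{Parabolic-attracting quadratic maps}

Let $z_0$ be a point of period $n$ of $f_0$ whose multiplier is a primitive $q$-th root of unity. Assume that it has multiplicity $q+1$ as a fixed point of $f_0^{nq}$. Integrating on a small circle around $z_0$, we define a holomorphic function near $f_0$ by
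$$I(f)=\frac1{2\pi i}\oint\frac{dz}{z-f^{nq}(z)}-\frac{q+1}2.$$
The cycle is \emph{parabolic-attracting} if $\operatorname{Re}I(f_0)>0$. The fixed point $\infty$ of $z+1/z+A$, with $\operatorname{Re}A^2<0$, is an example. Such maps are the quadratic analogues of Douady's example \cite[Example 6.13]{DF}.

\begin{theo}\label{virtual}
If $f_0\in\M_2$ has a parabolic-attracting cycle and no non-trivial automorphism, then $T$ is uniformly laminar near $f_0$.
\end{theo}

\begin{proof}
Let $P$ be the curve along which the cycle remains parabolic. Outside $P$, the $q+1$ fixed points of $f^{nq}$ near $z_0$ are simple and belong to two cycles of $f$. Thus $I=s_1+s_2$, where a cycle of multiplier $t$ contributes
$$s=\frac a2\,\frac{1+t^b}{1-t^b},\qquad(a,b)=(1,q)\ \text{or}\ (q,1).$$
Since $\operatorname{Re}I>0$, one of the cycles is attracting, say the first. If $f\in\Supp T\setminus P$, it is the only attracting cycle of $f$, for otherwise $f$ would be hyperbolic. Let $t$ be its multiplier. Let $\gamma_f:\Delta\to\M_2$ be the leaf of $f$, reparametrized by an automorphism of $\Delta$ so that $\gamma_f(0)=f$. These leaves are embedded, and equal or disjoint. Being stable, they avoid $P$.

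By Slodkowski's theorem, $\gamma_f(\tau)$ is conjugate to $f$ on the Julia set by a homeomorphism of $\pp$ with dilatation at most $(1+|\tau|)/(1-|\tau|)$. Lemma \ref{degree} then gives $r>0$ such that $\gamma_f(r\Delta)$ stays in a small fixed neighbourhood of $f_0$ for all $f$ close to $f_0$.

Along the whole leaf, $s_2$ takes its values in the closed left half-plane. By Schwarz' lemma, $|s_2'(0)|\le-2\operatorname{Re}s_2(0)$. On the other hand,
$$|s_1'(0)|=2\kappa\operatorname{Re}s_1(0),\qquad\kappa=\frac{b|t|^{b-1}(1-|t|^2)}{1-|t|^{2b}}=1-O\big((1-|t|)^2\big),$$
and $\operatorname{Re}s_1(0)=O\big((1-|t|)^{-1}\big)$. Since $|t|\to1$ as $f\to f_0$, we obtain
$$|(I\circ\gamma_f)'(0)|\ge2\operatorname{Re}I(f_0)-o(1).$$

Such maps $f$ do accumulate at $f_0$, because $f_0\in\Supp T$ and $T$ gives no mass to $P$. So $I$ is a coordinate at $f_0$, and the leaves passing near $f_0$ contain graphs over a fixed disc in this coordinate. By Hurwitz' theorem, the closure of this family consists of disjoint graphs. Outside $P$, theorem \ref{main} expresses $T$ as an integral of these graphs against a holonomy invariant measure. The formula extends across $P$, which carries no mass.
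\end{proof}

\section{Absence of lamination in higher codimension}\label{higher}

\begin{theo}\label{nowhere}
Let $(f_\la)_{\la\in\Lambda}$ be an algebraic family over a smooth irreducible quasi-projective variety, and let $k\ge2$. Assume that every conjugacy class meets $\Lambda$ in a set of dimension less than $e:=\dim\Lambda-k$. Then $T^k$ is uniformly laminar near no point of $\Supp T^k\setminus\Supp T^{k+1}$.
\end{theo}

This applies to $Rat_d$, hence to $\M_d$, for $2\le k\le2d-3$. It also applies to monic centered polynomials for $2\le k\le d-2$.

\subsection{Multipliers and parabolic implosion}

\begin{lem}\label{ratio}
Under these assumptions, let $\Gamma\subset\Lambda$ be a stable, connected and simply connected submanifold of dimension $e$. Assume that its Zariski closure $Y$ has dimension $e$ and contains a map with a parabolic cycle. Then, outside any given finite set of cycles, there are two repelling cycles whose multipliers $\rho_1,\rho_2$ are such that $\log|\rho_1|/\log|\rho_2|$ is not constant on $\Gamma$.
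\end{lem}

\begin{proof}
Suppose that all these ratios are constant. If the multipliers themselves are constant, then the symmetric functions of the multipliers of any large period are constant on $\Gamma$, hence on $Y$. No map in $Y$ has an attracting cycle of large period, so $Y$ is stable. This contradicts (C).

Otherwise, take $2d-1$ of the cycles, with $\rho_1$ non-constant, and mark a point on each. This lifts $\Gamma$ to an $e$-dimensional piece of an irreducible algebraic variety $\widetilde Y$, finite over $Y$, on which the $\rho_i$ are regular functions. The identities $|\rho_i|=|\rho_1|^{r_i}$, where $r_i>0$, extend to $\widetilde Y$ by analytic continuation. Being regular and non-constant, $\rho_1$ has modulus less than $1$ on a non-empty open set. A generic map in this set has $2d-1$ distinct attracting cycles, which is impossible.
\end{proof}

We now recall Lavaurs' theorem (see \cite{Do,Shi}). Let $(F_\la)$ be a holomorphic family of rational maps such that $F_{\la_1}$ has a fixed point $z_1$ of multiplicity exactly two. Let $P$ be the set of nearby parameters for which it remains double. For $u\in P$, let $\Phi_u$ be the attracting Fatou coordinate, extended to the basin. Let $\Psi_u:\CC\to\pp$ be the extended inverse of the repelling one. They may be normalized, holomorphically in $u$, so that the following holds.
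\begin{itemize}
\item[(E)] Let $\la_j\to u\in P$. Assume that $F_{\la_j}$ has a fixed point near $z_1$ with multiplier $e^{2\pi i\alpha_j}$, and that $j-1/\alpha_j\to\theta\in\CC$ as $j\to\infty$ along some subsequence. Then, along this subsequence, $F_{\la_j}^j\to\Psi_u(\Phi_u+\theta)$ locally uniformly on the parabolic basin of $F_u$.
\end{itemize}

\subsection{Proof of theorem \ref{nowhere}}

Assume that $T^k=\int[\Gamma]\,d\nu\ne0$ is uniformly laminar on an open set where $T^{k+1}=0$. Since $T^k$ gives no mass to analytic sets, we may suppose that the critical points are marked there. We call the graphs in $\Supp\nu$ \emph{plaques}. Exactly one plaque passes through each point of $\Supp T^k$, and it depends continuously on that point. Since $\int T\wedge[\Gamma]\,d\nu=T^{k+1}=0$ and $L$ is continuous, every plaque is stable.

\step{1}{A parabolic parameter.}

By (B), we may start from a parameter where critical points $c_1,\dots,c_k$ fall transversely on repelling cycles. Let $Z$ be the local manifold of dimension $e+2$ where the relations of $c_3,\dots,c_k$ persist. Let $Z'\subset Z$ be the hypersurface where that of $c_2$ persists as well.

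The family $Z'$ is not stable. We apply (D) to a disc in $Z'$. The map $z^D+\xi$ has a double fixed point at isolated values of $\xi$, and this property survives perturbation of the family. We get $\la_1\in Z'$ and an iterate $F=f^n$ with a fixed point of multiplicity exactly two at $\la_1$, which does not stay double on $Z'$. Its basin contains an iterate $y_1$ of some critical point. This critical point is none of $c_2,\dots,c_k$, and from now on we call it $c_1$.

Let $P\subset Z$ be the hypersurface on which the fixed point stays double. Then $P\cap Z'$ has dimension $e$. Since $Z'$ bifurcates at $\la_1$, Montel's theorem provides nearby parameters in $Z'$ where one more critical point falls non-persistently on a repelling cycle. By (B), $\la_1\in\Supp T^k$. Its plaque $\Gamma_1$ is stable, hence contained in $P\cap Z'$ near $\la_1$. As $P\cap Z'$ is defined by algebraic conditions, the Zariski closure of $\Gamma_1$ has dimension $e$.

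At most $2d-2$ cycles meet the critical orbits of $f_{\la_1}$. By lemma \ref{ratio}, there are two repelling periodic points $x_1,x_2$, outside these orbits, such that $\log|\rho_1|/\log|\rho_2|$ is not constant on $\Gamma_1$. By continuity of the plaques and real analyticity,
\begin{equation}\label{nonconst}
\log|\rho_1|/\log|\rho_2|\ \text{ is constant on no open piece of a plaque near }\la_1.
\end{equation}
We restrict to a small neighbourhood of $\la_1$.

\step{2}{Targets.}

A \emph{target} is a pair of holomorphic maps $x:Z\to\pp$ and $\zeta:P\to\CC$ such that $x(\la)$ falls on a repelling cycle without meeting a critical point, and
$$\Psi_u(\zeta(u))=x(u),\qquad\Psi_u'(\zeta(u))\ne0.$$
The image of $\Psi_{\la_1}$ contains the Julia set, and its critical values lie on the critical orbits. So the continuations of $x_1,x_2$ give targets $(x_1,\zeta_1)$ and $(x_2,\zeta_2)$.

Choose an iterated preimage of $x_i$, close to $x_i$ and distinct from it. Pull it back $a$ times by the inverse branch of the return map which fixes $x_i$. For large $a$ this gives targets $(x_i^a,\zeta_i^a)$, defined on a fixed neighbourhood of $\la_1$. By Koenigs' theorem,
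\begin{equation}\label{koenigs}
\rho_i^{\,a}\,(\zeta_i^a-\zeta_i)\ \text{ converges uniformly to a non-vanishing function.}
\end{equation}

\step{3}{There is an iterate $y_2$ of $c_2$ such that, setting $\tau(u)=\Phi_u(y_1(u))-\Phi_u(y_2(u))$, the function $\tau-\zeta_1+\zeta_2$ vanishes at some regular point $u_0$ of $P$, but not identically near $u_0$.}

Replacing $y_1$ by a high iterate under $F$, we may define a holomorphic point $y(u)$, deep in the attracting petal, by $\Phi_u(y)=\Phi_u(y_1)-\zeta_1+\zeta_2$. Take a holomorphic disc in $P$, centered at $\la_1$, which avoids $Z'$ and the singular set of $P$ except at its center. On this disc the iterates of $c_2$ do not form a normal family. By Montel's theorem, they cannot all avoid $y$ and its first two preimages in the petal. Hence some iterate $y_2$ equals $y$ at a point $u_0$ of the disc. At the center, $c_2$ lies in the Julia set. So $u_0\ne\la_1$, and $y_2\not\equiv y$ near $u_0$.

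\step{4}{Let $(\hat x_1,\hat\zeta_1)$ and $(\hat x_2,\hat\zeta_2)$ be any targets. Assume that $\tau-\hat\zeta_1+\hat\zeta_2$ vanishes at a point $u_*\in P$ close to $u_0$, but not identically. Then $u_*\in\Supp T^k$ and, near $u_*$, its plaque is contained in $\{u\in P:\tau=\hat\zeta_1-\hat\zeta_2\}$.}

Near $u_*$, take coordinates $(\varepsilon,u)$ on $Z$ with $P=\{\varepsilon=0\}$. The discriminant of the two fixed points is $\varepsilon^r$ times a unit, for some $r\ge1$. Setting $\varepsilon=\eta^2$ makes the fixed points holomorphic. After multiplying $\eta$ by a unit, we get a map $\la(\eta,u)$, with $\la(0,u)=u$, for which one of them has multiplier $e^{2\pi i\eta^r}$. The maps
$$\ell_j(\theta,u)=\la\big((j-\theta)^{-1/r},u\big)$$
are local biholomorphisms into $Z$. Consider the system
\begin{equation}\label{system}
F_\la^j(y_i(\la))=\hat x_i(\la),\qquad i=1,2.
\end{equation}
For $\la=\ell_j(\theta,u)$ it converges, by (E), to $\Psi_u(\Phi_u(y_i)+\theta)=\hat x_i(u)$. Let $\theta_*$ be the common value of $\hat\zeta_i-\Phi(y_i)$ at $u_*$. Near $(\theta_*,u_*)$, the limit system is equivalent to
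\begin{equation}\label{limit}
\Phi_u(y_i(u))+\theta=\hat\zeta_i(u),\qquad i=1,2.
\end{equation}

When $u$ is restricted to a suitable disc through $u_*$, the point $(\theta_*,u_*)$ is an isolated solution of \eqref{limit}. Isolated solutions persist. So \eqref{system} has solutions $\la_j'=\ell_j(\theta_j,u_j)$ with $(\theta_j,u_j)\to(\theta_*,u_*)$, near which it defines a set of codimension two in $Z$. By (B), $\la_j'\in\Supp T^k$, and hence $u_*\in\Supp T^k$.

Parametrize the plaques of $\la_j'$ and $u_*$, near $u_*$, by maps $\gamma_j\to\gamma$ defined on a small polydisc $D$. By stability, $\gamma_j(D)$ is contained in $Z\setminus P$ and satisfies \eqref{system}. The chosen fixed point continues along it, with multiplier $e^{2\pi i\alpha_j}$, and keeps its nature. So the holomorphic function $j-1/\alpha_j$ maps $D$ into the closed upper or lower half-plane. Its value at the point corresponding to $\la_j'$ is $\theta_j$. A subsequence therefore converges to a holomorphic function $\theta$ on $D$, which equals $\theta_*$ at the point corresponding to $u_*$. In particular $\alpha_j\to0$, so $\gamma(D)\subset P$. Applying (E) to \eqref{system} at each point of $D$, we obtain \eqref{limit} along $\gamma$ near $u_*$. Subtracting the two equations gives the assertion.

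\step{5}{Conclusion.}

By steps 3 and 4, a small connected neighbourhood $\Gamma$ of $u_0$ in its plaque lies in $P$, and $\tau=\zeta_1-\zeta_2$ on $\Gamma$. For large $a,b$, consider the non-vanishing holomorphic functions
$$X_{a,b}=\frac{\zeta_1^a-\zeta_1}{\zeta_2^b-\zeta_2}\quad\text{on }\Gamma.$$
Suppose that $X_{a,b}(u_*)=1$ for some $u_*\in\Gamma$. Then $\tau=\zeta_1^a-\zeta_2^b$ at $u_*$. This equality holds on $\Gamma$ near $u_*$, either because it holds on $P$, or by step 4, since only one plaque passes through $u_*$. Thus each $X_{a,b}$ omits the value $1$ or is identically $1$. By Montel's theorem these functions form a normal family.

Let $a,b\to\infty$ in such a way that $b\log|\rho_2(u_0)|-a\log|\rho_1(u_0)|$ stays bounded. By \eqref{koenigs}, $X_{a,b}(u_0)$ stays in a compact subset of $\CC^*$. By normality and Hurwitz' theorem, so does $X_{a,b}(u)$ for every $u\in\Gamma$. Using \eqref{koenigs} again, we see that $b\log|\rho_2(u)|-a\log|\rho_1(u)|$ is bounded. Hence
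$$\frac{\log|\rho_1(u)|}{\log|\rho_2(u)|}=\lim\frac ba\qquad\text{for all }u\in\Gamma,$$
which contradicts \eqref{nonconst}.\qed

\end{document}
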